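\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}
\usepackage[left=1.2in,right=1.2in,bottom=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tP}{\widetilde{P}}

\begin{document}

\title[A short proof of the nodal estimate in polytopes]{A short proof of the sharp nodal estimate\\ for Dirichlet eigenfunctions in polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Zhuge proved that, in a bounded Lipschitz polytope $P\subset\R^n$, the nodal set of a Dirichlet Laplace eigenfunction with eigenvalue $\lambda$ has $(n-1)$-dimensional measure at most $C(P)\sqrt\lambda$. We give a short proof. Instead of passing through faces of every dimension, we apply the three-ball inequality along a single segment, on which each facet obstructs star-shapedness only in a bounded range of scales. This loses a power of the logarithm of the scale, which is harmless because the ridges have codimension two.
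\end{abstract}

\maketitle

\section{Introduction}

Yau conjectured that, on a closed $n$-dimensional Riemannian manifold, the zero set of a Laplace eigenfunction with eigenvalue $\lambda$ has $(n-1)$-dimensional measure of order $\sqrt\lambda$. Donnelly-Fefferman \cite{DF88} proved this for analytic metrics. For smooth metrics, Logunov obtained the lower bound \cite{L18a} and a polynomial upper bound \cite{L18b}, while a recent preprint \cite{O26} announces counterexamples to the sharp upper bound in dimensions three and four.

For Dirichlet eigenfunctions in a bounded Euclidean domain the equation is analytic, and the difficulty lies at the boundary. The upper bound $C\sqrt\lambda$ is due to Donnelly-Fefferman \cite{DF90} for analytic boundaries, to Logunov-Malinnikova-Nadirashvili-Nazarov \cite{LMNN21} for $C^1$ boundaries and Lipschitz boundaries with small constant, and to Zhu-Zhuge \cite{ZZ23} for quasiconvex domains. These classes exclude general reentrant corners. Cai-Zhuge \cite{CZ24} treated all Lipschitz polytopes, and theirs is the only proof of this case that we know. It bounds the doubling index uniformly, using estimates of the maximum star-shape radius on faces of every dimension, a face-by-face covering of the boundary, and a stopping time along successive projections onto the skeleta.

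The purpose of this paper is to prove their theorem without these constructions.

\begin{theorem}[Cai-Zhuge]\label{thm.main}
Let $P\subset\R^n$ be a bounded Lipschitz polytope. There is a constant $C$, depending only on $n$ and $P$, such that every non-zero solution of
\begin{equation*}
\left\{\begin{aligned}
-\Delta\varphi_\lambda&=\lambda\varphi_\lambda\quad&&\text{in }P,\\
\varphi_\lambda&=0\quad&&\text{on }\partial P
\end{aligned}\right.
\end{equation*}
satisfies
\begin{equation}
\HH^{n-1}(Z(\varphi_\lambda))\le C\sqrt\lambda,\qquad\text{where } Z(\varphi_\lambda)=\{x\in P:\varphi_\lambda(x)=0\}.
\end{equation}
\end{theorem}

The proof rests on two observations. The first is that a uniform doubling bound is more than one needs. The points at distance about $r$ from the ridges are covered by $Cr^{2-n}$ balls of radius $cr$, and the nodal estimate in each ball carries a factor $r^{n-1}$. We can therefore afford to lose any power of $\log(1/r)$. The second is that such a weak bound can be proved on one segment $x+te$, $0<t\le1$, pointing into $P$. A facet obstructs star-shapedness about $x+te$ only at scales comparable to the distance from $x$ to its hyperplane. We cross these scales with a bounded number of interior balls, and we cross each gap between them with one star-shaped ball, at the cost of one logarithm. We neither use nor recover the uniform doubling bound of \cite{CZ24}.

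The harmonic lifting, the use of star-shaped balls and the final dyadic summation are as in \cite{CZ24}. Moving a center inward to gain star-shapedness is a device from \cite{KN98,AEWZ14,LMNN21}; our Lemma \ref{lem.segment} is a two-scale version of the computation in \cite[Theorem 8]{AEWZ14}. A slowly growing doubling index is also tolerated in \cite{LMNN21}, and counting exceptional scales is a familiar idea from quantitative stratification \cite{CN13}. What is new here is their combination in Proposition \ref{prop.log}. Apart from textbook facts, the only result we use without proof is the classical interior nodal estimate for harmonic functions, Lemma \ref{lem.DF}.

\textbf{Notations.} The positive constants $c$ and $C$ depend on $n$ and $P$ alone, and their values may vary. Balls $B(x,r)$ are open, $d$ is the Euclidean distance, $\nu$ is the outer unit normal, and $\HH^k$ is the $k$-dimensional Hausdorff measure. For $x\in\R^n$, we write $\tB(x,r)$ for the ball in $\R^{n+1}$ with center $(x,0)$ and radius $r$. We take $\varphi_\lambda\in H^1_0(P)$ real-valued and $n\ge2$, the case $n=1$ being explicit. Since $\lambda$ is at least the first eigenvalue of $P$, we have $1\le C\sqrt\lambda$.

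\textbf{Organizations.} Section \ref{sec.prop} puts the three-ball inequality in the form we need, and Section \ref{sec.poly} contains the geometry. The logarithmic bound is proved in Section \ref{sec.log} and Theorem \ref{thm.main} in Section \ref{sec.nodal}. For completeness, the Appendix proves the three-ball inequality.

\section{Propagation of smallness}\label{sec.prop}

\begin{definition}\label{def.Lip}
A domain (a connected open set) $\Omega$ is \emph{Lipschitz} if there are $r_0,L>0$ with the following property. For each $q\in\partial\Omega$ there are orthonormal coordinates $(x',x^n)$ and an $L$-Lipschitz function $\psi$ such that $\Omega$ coincides with $\{x^n>\psi(x')\}$ in $B(q,r_0)$.
\end{definition}

\begin{definition}
Let $a\in\Omega$. We say that $\Omega$ is \emph{star-shaped in} $B(a,R)$ if
\[
(y-a)\cdot\nu(y)\ge0\qquad\text{for a.e. } y\in\partial\Omega\cap B(a,R).
\]
In particular, this holds when $B(a,R)\subset\Omega$.
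\end{definition}

The following three-ball inequality goes back to \cite[Lemma 3.1]{KN98}; see also \cite[Lemma 3]{AEWZ14}. A proof is given in the Appendix.

\begin{lemma}\label{lem.convex}
Let $\Omega\subset\R^{n+1}$ be a Lipschitz domain that is star-shaped in $B(a,R)$. Let $u\in H^1_{\rm loc}(\R^{n+1})$ be non-zero, harmonic in $\Omega$ and zero outside $\Omega$. Then $\log\int_{B(a,r)}u^2$ is a convex function of $\log r$ for $0<r\le R$.
\end{lemma}

We apply it in $\tP=P\times\R$ to the harmonic function
\[
u(x,\tau)=e^{\tau\sqrt\lambda}\varphi_\lambda(x),
\]
extended by zero and normalized by $\int_{P\times(-4,4)}u^2=1$. The normal to $\partial\tP$ is $(\nu,0)$, so $\tP$ is star-shaped in $\tB(a,R)$ whenever $P$ is star-shaped in $B(a,R)$. We measure the smallness of $u$ by
\begin{equation}
m(x,r)=-\log\int_{\tB(x,r)}u^2,\qquad x\in P,\quad 0<r\le4.
\end{equation}
This number is nonnegative, and it does not increase when $B(x,r)$ is replaced by a ball containing it.

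\begin{lemma}\label{lem.step}
Let $a,b\in P$ and $R\le4$. If $P$ is star-shaped in $B(a,R)$ and $B(b,r')\subset B(a,R/2)$, then
\begin{equation}
m(a,r)\le\log_2(R/r)\,m(b,r')\qquad\text{for }0<r\le R/2.
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=1/\log_2(R/r)$, so that $R/2=r^\theta R^{1-\theta}$. By Lemma \ref{lem.convex},
\[
m(b,r')\ge m(a,R/2)\ge\theta\, m(a,r)+(1-\theta)\,m(a,R)\ge\theta\, m(a,r).\qedhere
\]
\end{proof}

\section{Polytopes}\label{sec.poly}

A Lipschitz polytope is a Lipschitz domain bounded by finitely many flat facets; it need not be convex. All we use about the facets is that
\[
\partial P\subset H_1\cup\dots\cup H_N
\]
for some distinct affine hyperplanes $H_1,\dots,H_N$. After a dilation, we may assume that $r_0=10$ in Definition \ref{def.Lip}. Set $\kappa=(1+L^2)^{-1/2}\le 1$.

\subsection{Balls meeting one hyperplane}
Suppose that a ball $B$ meets $\partial P$, and meets no hyperplane of our list other than $H_i$. Each component of $B\setminus H_i$ avoids $\partial P$, so it lies in $P$ or in $\R^n\setminus\overline P$. Since $P$ is Lipschitz, both cases occur. Hence
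\begin{equation}\label{eq.flat}
P\cap B\ \text{ is one of the two components of }\ B\setminus H_i.
\end{equation}
In particular, almost every $y\in\partial P$ lies on just one $H_i$, and then $\nu(y)\perp H_i$.

Let $\rho(x)$ be the largest $r\in[0,1]$ such that $B(x,r)$ meets at most one of the hyperplanes, and let
\[
E_k=\{x\in P:2^{-k}<\rho(x)\le2^{1-k}\},\qquad k\ge1.
\]
These sets cover $P$, except for points of the intersections $H_i\cap H_j$ with $i\ne j$, which are $\HH^{n-1}$-null.

\begin{lemma}\label{lem.cover}
Let $r=2^{-k}$. Then $E_k$ is covered by at most $Cr^{2-n}$ balls of radius $r/16$ with centers in $E_k$.
\end{lemma}

\begin{proof}
Take as centers a maximal subset of $E_k$ with mutual distances at least $r/16$. The concentric balls of radius $r/32$ are disjoint and lie in a fixed bounded set, which settles the case $k=1$. For $k\ge2$, each of them lies within distance $3r$ of two distinct hyperplanes. The part of the bounded set with this property has volume at most $Cr^2$ (a parallel pair contributes nothing for small $r$). Comparing volumes gives the claim.
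\end{proof}

\subsection{Star-shaped balls along a segment}

\begin{lemma}\label{lem.segment}
For every $x\in\overline P$ there is a unit vector $e$ such that the points $x_t=x+te$ have the following properties.
\begin{itemize}
\item[(i)] $B(x_t,\kappa t)\subset P$ for $0<t\le1$.
\item[(ii)] If $0<s\le t\le1$ and none of the distances $d(x,H_i)$ lies in $(\kappa s,5t)$, then $P$ is star-shaped in $B(x_s,4t)$.
\end{itemize}
\end{lemma}

\begin{proof}
All the balls in question lie in $B(x,5)$, so any $e$ works if $B(x,5)\subset P$. Otherwise $B(x,5)\subset B(q,10)$ for some $q\in\partial P$. We then use the coordinates of Definition \ref{def.Lip} at $q$ and take $e=e_n$. If $z=x_t+w$ with $|w|<\kappa t$, then
\[
z^n-\psi(z')\ge t+w^n-L|w'|\ge t-|w|/\kappa>0,
\]
which proves (i).

For (ii), let $y\in\partial P\cap B(x_s,4t)$ lie on just one hyperplane $H_i$. Since $|y-x|<5t$, the hypothesis forces $d(x,H_i)\le\kappa s$. Moreover, $\nu(y)\perp H_i$, and $e\cdot\nu(y)\le-\kappa$ because $\psi$ is $L$-Lipschitz. Therefore
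\[
(y-x_s)\cdot\nu(y)=(y-x)\cdot\nu(y)-s\,e\cdot\nu(y)\ge-d(x,H_i)+\kappa s\ge0.\qedhere
\]
\end{proof}

\section{Logarithmic bound of smallness}\label{sec.log}

We begin with interior balls of fixed size. The next lemma is a special case of the spectral inequality of \cite[Theorem 3]{AEWZ14}, and the proof is the standard chain of balls.

\begin{lemma}\label{lem.unit}
If $B(x,\kappa)\subset P$, then $m(x,\kappa/8)\le C\sqrt\lambda$.
\end{lemma}

\begin{proof}
Given $p\in\overline P$, choose $t\in(0,1]$ such that $d(p,H_i)\ge5t$ whenever $p\notin H_i$. Lemma \ref{lem.segment} with $s=t$ gives a point $a\in P$ such that $p\in B(a,2t)$ and $P$ is star-shaped in $B(a,4t)$. By compactness, finitely many of the resulting balls $\tB(a_j,2t_j)$ cover $\overline P\times\{0\}$, and hence a slab $P\times(-c,c)$. The integral of $u^2$ over this slab is at least $\frac c4e^{-8\sqrt\lambda}$. Thus $m(a_j,2t_j)\le C\sqrt\lambda$ for at least one $j$.

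Fix a compact connected set $K\subset P$ containing all the $a_j$ and all $x$ with $B(x,\kappa)\subset P$. Let $\delta$ be the least of $\kappa/8$, $d(K,\partial P)/4$ and the numbers $t_j$. Lemma \ref{lem.step} with $R=4t_j$ gives $m(a_j,\delta)\le C\sqrt\lambda$ for the index $j$ found above. With $R=4\delta$, the same lemma gives
\[
m(z,\delta)\le2m(y,\delta)\qquad\text{for }y,z\in K,\ |y-z|\le\delta.
\]
Any two points of $K$ are joined by at most $C$ such steps, as $K$ is compact and connected. Hence $m(x,\kappa/8)\le m(x,\delta)\le C\sqrt\lambda$ for all $x\in K$.
\end{proof}

We now come to the main estimate.

\begin{proposition}\label{prop.log}
For all $x\in P$ and $0<r<1$,
\begin{equation}
m(x,2r)\le C\sqrt\lambda\,\Big(\log\frac2r\Big)^{2N+1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $x_t$ be as in Lemma \ref{lem.segment}, and put
\[
d_i=d(x,H_i),\qquad f(t)=m(x_t,\kappa t/8)\quad(0<t\le1).
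\]
Then $m(x,2r)\le f(r)$ by inclusion, and $f(1)\le C\sqrt\lambda$ by Lemmas \ref{lem.segment}(i) and \ref{lem.unit}. We have two ways of comparing $f(s)$ with $f(t)$ for $0<s\le t\le1$.

\emph{Short steps.} If $t\le(1+\kappa/4)s$, then $B(x_t,\kappa t/8)\subset B(x_s,\kappa s/2)$. Since $B(x_s,\kappa s)\subset P$, Lemma \ref{lem.step} with $R=\kappa s$ gives $f(s)\le3f(t)$. Repeating this a bounded number of times, we get
\begin{equation}\label{est.short}
f(s)\le Cf(t)\qquad\text{if }t/s\le5/\kappa.
\end{equation}

\emph{Long steps.} We always have $B(x_t,\kappa t/8)\subset B(x_s,2t)$. So Lemma \ref{lem.segment}(ii) and Lemma \ref{lem.step} with $R=4t$ give
\begin{equation}\label{est.long}
f(s)\le\log_2\Big(\frac{32t}{\kappa s}\Big)f(t)\qquad\text{if no $d_i$ lies in }(\kappa s,5t).
\end{equation}

Now cut $[r,1]$ at the points $d_i/5$ and $d_i/\kappa$. This produces at most $2N+1$ intervals. Let $[s,t]$ be one of them. If it is contained in some $[d_i/5,d_i/\kappa]$, then \eqref{est.short} applies. If not, then for each $i$ either $t\le d_i/5$ or $s\ge d_i/\kappa$, and \eqref{est.long} applies. In both cases $f(s)\le C\log(2/r)f(t)$. Combining these inequalities gives
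\[
f(r)\le\big(C\log(2/r)\big)^{2N+1}f(1),
\]
and the proposition follows.
\end{proof}

\section{Estimates of nodal sets}\label{sec.nodal}

\subsection{Harmonic functions}
The interior estimate below is due to Donnelly-Fefferman \cite{DF88}; see also \cite{L91}. It is stated in this form, up to rescaling, in \cite[Lemma 6]{LMNN21}.

\begin{lemma}\label{lem.DF}
Let $h$ be a non-zero harmonic function near the closure of a ball $B(z,r)\subset\R^{n+1}$. Then, with $C$ depending only on $n$,
\[
\HH^n\big(\{h=0\}\cap B(z,r/8)\big)\le Cr^n\bigg(1+\log\frac{\int_{B(z,r)}h^2}{\int_{B(z,r/2)}h^2}\bigg).
\]
\end{lemma}

\subsection{Dirichlet eigenfunctions}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $x\in E_k$ and $r=2^{-k}<\rho(x)$. If $B(x,\rho(x))\subset P$, put $h=u$. Otherwise, by \eqref{eq.flat}, $P\cap B(x,\rho(x))$ is the part of this ball on the same side of some $H_i$ as the center $x$. The reflection in $H_i$ maps the other part into it, so $u$ extends by odd reflection across $H_i\times\R$ to a harmonic function $h$ in $\tB(x,\rho(x))$. In both cases,
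\[
\int_{\tB(x,r)}h^2\le2\int_{\tB(x,r)}u^2\le2,\qquad\int_{\tB(x,r/2)}h^2\ge e^{-m(x,r/2)}.
\]
The zero set of $h$ in $\tB(x,r/8)$ contains the cylinder
\[
\big(Z(\varphi_\lambda)\cap B(x,r/16)\big)\times(-r/16,r/16).
\]
We apply Lemma \ref{lem.DF}, divide by the height of the cylinder, and use Proposition \ref{prop.log} to obtain
\[
\HH^{n-1}\big(Z(\varphi_\lambda)\cap B(x,r/16)\big)\le Cr^{n-1}\big(1+m(x,r/2)\big)\le C\sqrt\lambda\,r^{n-1}k^{2N+1}.
\]
By Lemma \ref{lem.cover}, at most $Cr^{2-n}$ of these balls cover $E_k$. Consequently,
\[
\HH^{n-1}(Z(\varphi_\lambda))=\sum_{k\ge1}\HH^{n-1}(Z(\varphi_\lambda)\cap E_k)\le C\sqrt\lambda\sum_{k\ge1}2^{-k}k^{2N+1}\le C\sqrt\lambda.\qedhere
\]
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem.convex}}

We use Kukavica's weighted frequency function, in the form recalled in \cite[Section 4.1]{P09}. The usual domain variation takes the place of the Rellich identity, so that no boundary regularity of $\nabla u$ is needed.

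\begin{proof}
Let $a=0$. For $0<r<R$, write $B_r=B(0,r)$ and $\eta(z)=(r^2-|z|^2)_+$, and set
\[
M(r)=\int_{B_r}u^2,\qquad I(r)=\int_{B_r}\eta|\nabla u|^2.
\]
We have $M>0$, since $u$ is analytic and non-zero in $\Omega\ni0$. Testing $\Delta u=0$ with $\eta u$ and integrating $\operatorname{div}(u^2z)$ over $B_r$, we find
\begin{equation}\label{eq.MI}
I=2\int_{B_r}u\,(z\cdot\nabla u),\qquad rM'=(n+1)M+I.
\end{equation}

Star-shapedness says that $z\cdot\nabla\chi_\Omega\le0$ in $B_R$ in the sense of distributions; that is, $\chi_\Omega$ is nonincreasing along almost every ray from $0$. Let $X=\eta z$. For small $\varepsilon>0$, the bi-Lipschitz map $z\mapsto z+\varepsilon X(z)$ moves the points of $B_r$ outward along rays within $B_r$ and fixes all other points. Hence $u_\varepsilon(z)=u(z+\varepsilon X(z))$ vanishes a.e.\ outside $\Omega$, and $u_\varepsilon-u\in H^1_0(\Omega)$. The Dirichlet principle gives $\int_{B_r}|\nabla u_\varepsilon|^2\ge\int_{B_r}|\nabla u|^2$. We change variables and differentiate at $\varepsilon=0^+$. Since $DX=\eta\,\mathrm{Id}-2z\otimes z$ in $B_r$, this yields
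\begin{align*}
0&\le\int_{B_r}\big(2\nabla u\cdot DX\,\nabla u-|\nabla u|^2\operatorname{div}X\big)\\
&=2r^2\int_{B_r}|\nabla u|^2-(n+1)I-4\int_{B_r}(z\cdot\nabla u)^2.
\end{align*}
The first term in the last line equals $rI'$. By \eqref{eq.MI} and the Cauchy-Schwarz inequality, $4\int_{B_r}(z\cdot\nabla u)^2\ge I^2/M$. Therefore
\[
r\Big(\frac IM\Big)'=\frac1M\Big(rI'-(n+1)I-\frac{I^2}M\Big)\ge0.
\]
So $rM'/M=n+1+I/M$ is nondecreasing, which is the asserted convexity. The endpoint $r=R$ is included by continuity.
\end{proof}

\end{document}
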